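\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{{\cal F}}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\def\eps{\varepsilon}
\def\til{\widetilde}
\def\sem{\setminus}
\def\lin{\overline}
\def\vphi{\varphi}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Duality of Chordal SLE at Arbitrary Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\kappa>4$ we determine the law of the boundary of a standard chordal SLE$(\kappa)$ hull at a
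deterministic time. Let $k=16/\kappa$. The left boundary, tip included, is a chordal SLE$(k;k-2,-k/2)$ trace with
a random starting point and a random terminal capacity, weighted by an explicit density. Given the left boundary,
the right one is another chordal SLE$(k;\vec\rho)$ trace. We also prove that at every finite stopping time the left
boundary is a weighted version of the same SLE$(k;k-2,-k/2)$ trace, and we give a formula for the joint law of the
two sides.
\end{abstract}

\section{Introduction}
Duplantier's duality says that for $\kappa>4$ the boundary of an SLE$(\kappa)$ hull is a curve of
SLE$(16/\kappa)$ type. Exact forms of it were proved by Zhan \cite{Z1,Z2} and Dub\'edat \cite{D3}. This paper extends
the main theorem of \cite{Z2} from swallowing times to deterministic times and to arbitrary stopping times.

Throughout the paper,
$$\kappa>4,\qquad k=16/\kappa,\qquad p=1-4/\kappa=1-k/4,\qquad \rho_0=\kappa/2-4 .$$
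Let $\gamma$ be a standard chordal SLE$(\kappa)$ trace, with hulls $K_t$, Loewner maps $g_t$ and driving function
$U_t$. Write $\PP$ and $\EE$ for its law and expectation. For $x\in\R$, let $T_x$ be the first time that $x$ is hit
or swallowed. Here is Theorem 1.1 of \cite{Z2}.

\begin{Proposition} Let $\kappa\in(4,8)$ and $x>0$. Given $\gamma(T_x)=y$, the set $\pa K_{T_x}\cap\HH$ is the image
of a chordal SLE$(k;-\frac k2,\frac{3k}2-4,2-\frac k2,k-4)$ trace started from $(y;0,y^+,y^-,x)$.\label{source}
\end{Proposition}

The counterpart for $\kappa\ge8$ is in \cite{Z1}. Miller and Sheffield extended these results to
SLE$(\kappa;\vec\rho)$ traces \cite{MS1}, and to traces aimed at an interior point \cite{MS4}. In all of these
identities in law, the trace is stopped on reaching or swallowing a point chosen in advance. For other stopping
times, even for $T=1$, Theorem 6.1 of \cite{Z2} gives the topology and the dimension of the boundary, but not its law.

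The difficulty is that $\gamma(1)$ is a random interior point, selected by the trace itself, so a dual curve cannot
simply be started there. We grow the dual curve from its other end, which lies on $\R$, and then find the rate at
which it has to be stopped.

Let $[a_t,b_t]=\lin{K_t}\cap\R$, and let $c_t=g_t(a_t^-)$ and $d_t=g_t(b_t^+)$. The {\it left boundary} $\alpha_t$ is
the curve $g_t^{-1}(x)$, $c_t\le x\le U_t$, which runs from $a_t$ to $\gamma(t)$. The {\it right boundary} $\beta_t$ is
the curve $g_t^{-1}(x)$, $U_t\le x\le d_t$, which runs from $\gamma(t)$ to $b_t$. By the capacity of a hull we mean
half of its half-plane capacity. Curves that start on $\R$ are parameterized by capacity.

For $a<0$, under a probability measure $\PP_a$, let $\alpha$ be a chordal SLE$(k;k-2,-\frac k2)$ trace started from
$(a;a^+,0)$. Let $\vphi_s$ and $W_s$ be its Loewner maps and driving function. Put $V_s=\vphi_s(a^+)$,
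$O_s=\vphi_s(0)$, and
$$X_s=O_s-V_s,\qquad Y_s=O_s-W_s,\qquad Z_s=V_s-W_s .$$
Given $\alpha[0,s]$, let $\beta^s$ be the image under $\vphi_s^{-1}$ of a chordal
SLE$(k;\frac{3k}2,-\frac k2,k-2,-\frac k2)$ trace started from $(W_s;W_s^-,W_s^+,V_s,O_s)$ and stopped when it hits
$(O_s,\infty)$. Let $L_s$ be the capacity of the hull bounded by $\alpha[0,s]$ and $\beta^s$.

\begin{Theorem} Let $\kappa>4$ and
$$C=\frac{k\,\Gamma(2+k/4)}{4\,\Gamma(1-k/4)\,\Gamma(1+k/2)}.$$
For every measurable $F\ge0$,
\begin{equation}
\int_0^\infty\!\EE[F(\alpha_t,\beta_t)]\,dt=C\int_{-\infty}^0\!|a|^{-\frac k4}\,
\EE_a\Big[\int_0^\infty\! Z_s^{\frac k2-1}Y_s^{-\frac k4}F(\alpha[0,s],\beta^s)\,ds\Big]da .\label{main}
\end{equation}
Moreover, for each fixed $t>0$,
\begin{equation}
\EE[F(\alpha_t,\beta_t)]=\frac C2\,\EE_{-1}\Big[\int_0^\infty \frac{Z_s^{\frac k2-1}Y_s^{-\frac k4}}{L_s}\,
F\Big(\sqrt{t/L_s}\;\alpha[0,s],\sqrt{t/L_s}\;\beta^s\Big)ds\Big].\label{fixed}
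\end{equation}\label{Thm-fixed}
\end{Theorem}

Thus duality respects the capacity parameterization: the left boundary of SLE$(\kappa)$ at a typical capacity time is
an SLE$(k;\vec\rho)$ trace stopped at a typical capacity time of its own.

The same trace $\alpha$ describes the boundary at every stopping time. Under $\PP_a$, given $\alpha$, let $\gamma$ be a
chordal SLE$(\kappa;\rho_0)$ trace started from $(0;a)$ in the component of $\HH\sem\alpha$ to the right of $\alpha$. It
visits every point of $\alpha$. Let $\tau_s$ be the time of its first visit to $\alpha(s)$. For $t\ge\tau_s$ let
$R_t=U_t-g_t(\alpha(s))$, where $\alpha(s)$ is approached from the left of $\alpha$. A stopping time is a function of
the driving function, so it can be evaluated on this $\gamma$ as well.

\begin{Theorem} Let $\kappa>4$. Let $T$ be a stopping time with $0<T<\infty$ $\PP$-a.s., and let $\ell_T$ be the
capacity of $\alpha_T$. For every $s\ge0$ and measurable $F\ge0$,
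\begin{equation}
\EE\big[F(\alpha_T[0,s]);\ \ell_T>s\big]=\int_{-\infty}^0p\,|a|^{-\frac k4}\,\EE_a\big[F(\alpha[0,s])\,H_s\big]\,da,
\label{stop}
\end{equation}
where $H_s=\EE_a\big[R_T^{-p}\,\one\{\tau_s\le T<\infty\}\,\big|\,\alpha[0,s]\big]$.\label{Thm-stop}
\end{Theorem}

As $s$ varies, (\ref{stop}) determines the law of the whole curve $\alpha_T$. For $T=T_x$ we compute $H_s$ in closed
form. This gives one description of the curve in Proposition \ref{source} that is valid for all $\kappa>4$
(Corollary \ref{swallow}).

In Section \ref{Coupling} we find the law of $\gamma$ given an initial segment of $\alpha$. In Section \ref{Invariant}
we integrate the measures $\PP_a$ over $a$, and obtain an infinite measure that is unchanged when a piece of standard
SLE$(\kappa)$ is put in front of it. Theorem \ref{Thm-stop} follows in Section \ref{Stopping}, and Theorem
\ref{Thm-fixed} in Section \ref{Fixed}. Section \ref{More} treats both sides together at a stopping time.

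Several ideas come from earlier work. Dub\'edat \cite{D1} interpreted SLE$(\kappa;\kappa-4)$ as a conditioned
SLE$(\kappa)$, proved the consistency relation (\ref{consistent}), and proposed a path decomposition along the
boundary. Corollary \ref{decomposition} is a version of that decomposition, for which we claim no novelty; see also
\cite{D4}. Its proof uses the commutation method of \cite{D2,Z1}. The measure in Section \ref{Invariant} is an analogue
of the Brownian penalization measure of \cite{NRY}. The idea of reaching capacity times by changing a force and
integrating over a marked point is from Zhan \cite{Z5}, where the {\it trace} stopped at a capacity time is related to
SLE$(\kappa;-8)$ with an interior force point; see also \cite{DMS}, and \cite{Z4} for $\kappa<4$. Combining \cite{Z5}
with \cite{MS4} should describe the boundary by flow lines that leave an interior singularity of a free field. That
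would be a description of another kind, and we do not use it. To our knowledge, formulas
(\ref{main})--(\ref{stop}) are new.

\section{Preliminary}\label{Preliminary}
We collect here the known results that we need. Standard facts on capacity and Loewner chains are taken from \cite{L}.
The first proposition is part of Theorem 6.1 in \cite{Z2}.

\begin{Proposition} If $T$ is a positive finite stopping time of a standard chordal SLE$(\kappa)$, then a.s.\
$g_T^{-1}$ is injective on $(-\infty,U_T]$ and on $[U_T,\infty)$, and maps $(c_T,d_T)$ into $\HH$.\label{simple}
\end{Proposition}

An SLE$(\kappa;\rho_1,\dots,\rho_N)$ process started from $(x;x_1,\dots,x_N)$ is the chordal Loewner chain with
$$dU_t=\sqrt\kappa\,dB_t+\sum_j\frac{\rho_j\,dt}{U_t-x_j(t)},\qquad dx_j(t)=\frac{2\,dt}{x_j(t)-U_t},$$
where $U_0=x$ and $x_j(0)=x_j$. As in \cite{MS1}, the process is continued after $U$ collides with force points,
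provided that their forces add up to more than $-2$. Its {\it lifetime} is the first time this fails. In another
domain with $\infty$ on its boundary, the process is defined by a conformal map that fixes $\infty$. The {\it total
force} at $y\in\R$ is the sum of the forces located between $x$ and $y$.

The next proposition consists of Theorems 1.3 and 2.2, Lemma 5.2 and Remark 5.3 of \cite{MS1}, together with the
boundary-filling criterion from that paper (see also \cite[Section 2.2]{MS3}). Parts (i) and (ii) also hold with $k$ in
place of $\kappa$.

\begin{Proposition} (i) The process is unique in law and has a trace that is continuous up to and including the
lifetime. If the lifetime is infinite, the trace tends to $\infty$.

(ii) Let $I$ be a closed half-line pointing away from $x$, whose end is $x$ or a force point. If the total force is
at least $\kappa/2-2$ on $I$, the trace avoids $I\sem\{x\}$.

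(iii) If the lifetime is infinite and the total force on such a half-line lies in $(-2,\kappa/2-4]$, the trace visits
all of its points, and the first visits occur in order.\label{IG}
\end{Proposition}

We use duality at the terminal time in the following form (\cite[Theorem 1.4 and Proposition 7.30]{MS1}; see also
\cite[Section 2.2]{MS3}).

\begin{Proposition} Let $\eta$ be an SLE$(\kappa;\rho,\til\rho)$ trace from $x$ to $y$, with force points $z$ and
$\til z$ on opposite boundary arcs, where $\rho\ge\kappa/2-2$ and $\til\rho>-2$. Let $\delta$ be the boundary of $\eta$
that faces the arc of $z$, traced from $y$ until it returns to that arc. Then $\delta$ is an SLE$(k;\vec\rho)$ trace from
$y$ to $x$, stopped at that time. Its forces are $k-4+k\rho/4$ next to $y$ on the side of $z$, $k/2-2+k\til\rho/4$ next to
$y$ on the other side, $-k\rho/4$ at $z$, and $-k\til\rho/4$ at $\til z$.

If $z$ is next to $x$ and $\til\rho=0$, then $\delta$ ends at $x$. Given $\delta$, the curve $\eta$ is then an
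SLE$(\kappa;\rho_0)$ trace on its side of $\delta$, with the force point next to $x$ on $\delta$.\label{dual}
\end{Proposition}

The target of an SLE$(\kappa;\vec\rho)$ may be changed if the old target is given the force $\kappa-6-\sum\rho_j$
(\cite{SW}). This gives the following.

\begin{Corollary} Let $w\le v<o$ and $\rho\in\{-\frac\kappa2,-\frac\kappa2-4\}$. Let $\eta$ be an
SLE$(\kappa;\rho_0,\rho)$ trace started from $(o;v,w)$.

(i) The lifetime of $\eta$ is finite and is the time of its first visit to $w$. The trace avoids $(-\infty,w)$ and
visits all points of $[w,v]$, in decreasing order.

(ii) If $w<v$ and $\rho=-\frac\kappa2-4$, the right boundary of the final hull is an
SLE$(k;\frac{3k}2,-\frac k2,k-2,-\frac k2)$ trace started from $(w;w^-,w^+,v,o)$ and stopped when it hits
$(o,\infty)$.\label{eta}
\end{Corollary}
{\bf Proof.} Take $w$ as the target. Then $\infty$ carries the force $\kappa-2$ or $\kappa+2$, and (i) follows from
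Proposition \ref{IG}. For (ii), apply Proposition \ref{dual} with $z=\infty$, $\til z=v$ and the forces $\kappa+2$ and
$\rho_0$. The forces of $\delta$ at $w^-,w^+,v,\infty$ are $\frac{3k}2,-\frac k2,k-2,-4-\frac k2$. Changing its target
from $o$ to $\infty$ puts the force $-\frac k2$ at $o$. $\Box$

\vskip 3mm
Let $\PP^\uparrow$ be the law of the following pair $(\alpha,\gamma)$. The curve $\alpha$ is an SLE$(k;\frac k2-2)$ trace
started from $(0;0^+)$. Given $\alpha$, the curve $\gamma$ is an SLE$(\kappa;\rho_0)$ trace started from $(0;0^-)$ in the
domain to the right of $\alpha$.

\begin{Corollary} Under $\PP^\uparrow$, $\gamma$ is an SLE$(\kappa;\kappa-4)$ trace in $\HH$ started from $(0;0^-)$.
\label{up}
\end{Corollary}
{\bf Proof.} Apply Proposition \ref{dual} with $\rho=\kappa-4$ and $\til\rho=0$. The curve $\delta$ has the single force
$k/2-2$, and such a trace is reversible by \cite{Z3}. $\Box$

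\vskip 3mm
To {\it tilt} a law by a positive local martingale $N$ means to pass to the law that has density $N_\sigma/N_0$ on the
event that $\sigma$ precedes the lifetime, for every stopping time $\sigma$. By \cite{SW}, tilting SLE$(\kappa)$ by
\begin{equation}
\prod_j g_t'(x_j)^{\frac{\rho_j(\rho_j+4-\kappa)}{4\kappa}}\,|x_j(t)-U_t|^{\frac{\rho_j}\kappa}
\prod_{i<j}|x_i(t)-x_j(t)|^{\frac{\rho_i\rho_j}{2\kappa}}\label{Girsanov}
\end{equation}
gives SLE$(\kappa;\vec\rho)$ up to the first collision. So a change of forces is a tilt by a quotient of two such
products.

Next let $A$ be a curve attached to $\R$ away from the starting point. Let $\phi_t$ be the conformal map removing
$g_t(A)$, normalized so that it conjugates the chain to a Loewner chain in $\HH$. By \cite{LSW}, tilting by
\begin{equation}
\phi_t'(U_t)^{b(\kappa)}\exp\Big(-\frac{\bf c}6\int_0^t{\cal S}\phi_r(U_r)\,dr\Big),\qquad
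b(\kappa)=\frac{6-\kappa}{2\kappa},\quad {\bf c}=(3\kappa-8)b(\kappa),\label{restriction}
\end{equation}
gives SLE$(\kappa)$ in $\HH\sem A$ until it hits $A$. Here $\cal S$ is the Schwarzian derivative. Both formulas hold for
$k$ as well, with the same value of $\bf c$. The integral in (\ref{restriction}) is a constant times the Brownian loop
measure of the loops that meet both $K_t$ and $A$, so it is symmetric in these two sets (\cite{LW}).

\vskip 3mm
\no{\bf Remark.} We shall use quotients in which the singular factors of a force point with force greater than $-2$
cancel, or combine into a difference quotient of an analytic function. Such a quotient is a smooth function of $U_t$ and
of absolutely continuous processes, so its drift is absolutely continuous. The drift vanishes away from collisions, and
hence at almost every time. So the quotient remains a local martingale through the collisions. Girsanov's theorem and
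uniqueness in law then identify the tilted process after collisions too.

\section{Coupling of Two SLE Processes}\label{Coupling}
Let $a\le v<o$, where $v=a$ stands for $a^+$. Define a law $\PP_{a,v,o}$ as follows. The curve $\alpha$ is an
SLE$(k;k-2,-\frac k2)$ trace started from $(a;v,o)$. By Proposition \ref{IG}, it is a simple curve in $\HH\cup\{a\}$ that
tends to $\infty$. Given $\alpha$, the curve $\gamma$ is an SLE$(\kappa;\rho_0)$ trace started from $(o;v)$ in the domain
$\Omega$ to the right of $\alpha$. Thus $\PP_a=\PP_{a,a^+,0}$. We write
$$\theta_t\gamma=g_t(\gamma(t+\cdot))-U_t,\qquad \theta_t\alpha=g_t(\alpha\sem\lin{K_t})-U_t .$$

\begin{Lemma} Under $\PP_{a,v,o}$, let $\tau$ be the time of the first visit of $\gamma$ to $a$. Then $\gamma[0,\tau]$ is
an SLE$(\kappa;\rho_0,-\frac\kappa2)$ trace started from $(o;v,a)$. The pair $(\theta_\tau\alpha,\theta_\tau\gamma)$ is
independent of it and has law $\PP^\uparrow$.\label{commute}
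\end{Lemma}
{\bf Proof.} Let $\nu$ be the law of $\alpha$. Let $\mu$ be the law of an SLE$(\kappa;\rho_0,-\frac\kappa2)$ trace
started from $(o;v,a)$. Let $\sigma=\sigma_n$ be the first time that $|\gamma-a|\le1/n$ or $|\gamma|\ge n$.

{\it Step 1.} Suppose $\gamma[0,t]$ and $\alpha[0,s]$ are disjoint. Write the normalized map that removes both as
$\vphi_{t,s}\circ g_t=g_{t,s}\circ\vphi_s$. Let $w_{t,s}\le v_{t,s}\le u_{t,s}$ be the images under this map of
$\alpha(s)$, of the force point, and of $\gamma(t)$. The force point is $v$ until $v$ is swallowed, and afterwards it is
the leftmost point of $\lin{K_t}\cap\R$. Put
$${\cal Z}=(u-w)^{-\frac12}(v-w)^{1-\frac2k}(u-v)^{\frac12-\frac k4},$$
and let ${\cal Z}_{t,s}$ be its value at these three images. Define
$$N(t,s)=\frac{{\cal Z}_{t,s}{\cal Z}_{0,0}}{{\cal Z}_{t,0}{\cal Z}_{0,s}}
\Big(\frac{\vphi_{t,s}'(U_t)}{\vphi_s'(o)}\Big)^{b(\kappa)}
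\Big(\frac{g_{t,s}'(W_s)}{g_t'(a)}\Big)^{b(k)}J^{\frac12-\frac1k}\,e^{-{\bf c}I/6}.$$
Here $I=\int_0^t{\cal S}\vphi_{r,s}(U_r)dr=\int_0^s{\cal S}g_{t,r}(W_r)dr$. We set
$J=\vphi_{t,s}'(v_{t,0})/\vphi_s'(v)$ if $v>a$, and $J=g_{t,s}'(v_{0,s})/g_t'(a)$ if $v=a^+$. A quotient of two vanishing
differences is read as a derivative.

For the parameter $\kappa$ with forces $\rho_0$ at $v$ and $-\frac\kappa2$ at $w$, the differences in (\ref{Girsanov})
multiply to $\cal Z$, and the derivatives have exponents $\frac12-\frac1k$ and $b(k)$. For the parameter $k$ with forces
$k-2$ at $v$ and $-\frac k2$ at $u$, the differences again multiply to $\cal Z$, and the exponents are
$\frac12-\frac1k$ and $b(\kappa)$. So (\ref{Girsanov}), (\ref{restriction}) and the remark after them give two facts.

First, for fixed $\alpha[0,s]$, tilting $\mu$ by $N(\cdot,s)$ gives the law $\mu_s$ of SLE$(\kappa;\rho_0,-\frac\kappa2)$
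in $\HH\sem\alpha[0,s]$ started from $(o;v,\alpha(s))$. By Corollary \ref{eta}, this trace does not meet $\alpha[0,s]$ up to
time $\sigma$.

Second, for fixed $\gamma[0,\sigma]$, tilting $\nu$ by $N(\sigma,\cdot)$ gives SLE$(k;k-2,-\frac k2)$ in
$\HH\sem K_\sigma$, started from $a$, with forces at the force point and at $\gamma(\sigma)$. By Proposition \ref{IG},
this trace never meets $\lin{K_\sigma}$.

Let $\PP'$ be the law obtained by sampling $\gamma[0,\sigma]$ from $\mu$, and then all of $\alpha$ as in the second fact.
Under $\PP'$, the pair $(\gamma[0,\sigma],\alpha[0,s])$ has density $N(\sigma,s)\one\{\mbox{disjoint}\}$ with respect to
$\mu\otimes\nu$. By the first fact, $\alpha$ has law $\nu$ under $\PP'$, and given $\alpha[0,s]$ the curve
$\gamma[0,\sigma]$ has law $\mu_s$.

{\it Step 2.} We let $s\to\infty$ with $\alpha$ fixed. The density of $\mu_s$ may be computed with
$\Phi_s=(\vphi_s-\vphi_s(o))/\vphi_s'(o)$ in place of $\vphi_s$. Reflect $\Phi_s$ in $(a,\infty)$ and apply
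Carath\'eodory's kernel theorem. We find that $\Phi_s$ converges to a conformal map $\Phi:\Omega\to\HH$ fixing $\infty$.
The convergence holds with all derivatives near compact subsets of $\Omega\cup(a,\infty)$, and
$\Phi_s(a^+)\to\Phi(a)$. Also $\Phi_s(\alpha(s))\to-\infty$, because the harmonic measure of $(-\infty,a)$ and the left
side of $\alpha[0,s]$, seen from a point of $\Omega$, tends to $0$.

Hence, for $\gamma[0,\sigma]$ disjoint from $\alpha$, the factors of the density that belong to the force at $\alpha(s)$
tend to $1$. The other factors tend to the density of $\mu_\infty$, the law of SLE$(\kappa;\rho_0)$ in $\Omega$ started
from $(o;v)$. All these laws, stopped at $\sigma$, are probability measures carried by curves that avoid the removed part
of $\alpha$. By Scheff\'e's lemma, $\mu_s\to\mu_\infty$ in total variation. Testing against functions of $\alpha[0,s_0]$
and $\gamma[0,\sigma]$, we conclude that $\PP'$ is the law of $(\gamma[0,\sigma],\alpha)$ under $\PP_{a,v,o}$. Since
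$\sigma_n\uparrow\tau$, the first assertion follows.

{\it Step 3.} Given $\gamma[0,\sigma_n]$, the curve $g_{\sigma_n}(\alpha)-g_{\sigma_n}(a)$ is an
SLE$(k;k-2,-\frac k2)$ trace started from $(0;v_n,o_n)$, where $0\le v_n\le o_n\to0$. For this trace, define $W,X,Y,Z$ as
in the introduction. Since $\int_0^s(2/Z-2/Y)=X_0-X_s$, we have
$$Z_s=-\sqrt k\,B_s+\int_0^s\frac{k\,dr}{2Z_r}+e_s,\qquad e_s=v_n+\frac k4(X_0-X_s)\in[0,o_n].$$
Let $Z^0$ solve the same equation with $e=0$. It belongs to an SLE$(k;\frac k2-2)$ process started from $(0;0^+)$, with
driving function $W^0$. The derivative of $Z-Z^0-e$ has the sign opposite to that of $Z-Z^0$, so
$-o_n\le Z-Z^0-e\le0$. Since $W=v_n+\int2/Z-Z$, we get $|W-W^0|\le(2+4/k)o_n$ at all times.

On the other hand, the Loewner chains of $g_{\sigma_n}(\alpha)-g_{\sigma_n}(a)$ converge to that of $\theta_\tau\alpha$ in
the Carath\'eodory sense, because $\gamma$ is continuous and $\gamma[0,\tau]\cap\alpha=\{a\}$. So $\theta_\tau\alpha$ is an
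SLE$(k;\frac k2-2)$ trace started from $(0;0^+)$, independent of $\gamma[0,\tau]$. The conditional law of
$\theta_\tau\gamma$ given $\alpha$ and $\gamma[0,\tau]$ comes from the domain Markov property of $\gamma$ in $\Omega$.
$\Box$

\begin{Corollary} Let $s\ge0$. Under $\PP_a$, given $\alpha[0,s]$, the curve $\vphi_s(\gamma[0,\tau_s])$ is an
SLE$(\kappa;\rho_0,-\frac\kappa2)$ trace started from $(O_s;V_s,W_s)$. The curve $\theta_{\tau_s}\gamma$ is an
SLE$(\kappa;\kappa-4)$ trace started from $(0;0^-)$, independent of $\alpha[0,s]$ and $\gamma[0,\tau_s]$.
\label{decomposition}
\end{Corollary}
{\bf Proof.} Given $\alpha[0,s]$, the image of $(\alpha[s,\infty),\gamma)$ under $\vphi_s$ has law $\PP_{W_s,V_s,O_s}$.
Apply Lemma \ref{commute} and Corollary \ref{up}, noting that $\alpha[0,s]\subset\gamma[0,\tau_s]$. $\Box$

\vskip 3mm
For $s=0$, the first curve is an SLE$(\kappa;-4)$ trace started from $(0;a)$. Note also that under $\PP_a$ the curve
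$\alpha$ is a function of $\gamma$. It bounds the component of $\HH\sem\gamma$ that borders a neighborhood of $-\infty$ in
$\R$. We call $\alpha$ the left boundary of $\gamma$, and $a$ its {\it foot}.

\section{An Invariant Measure}\label{Invariant}
Define
$$\QQ=\int_{-\infty}^0p\,|a|^{p-1}\,\PP_a\,da,$$
so that $\QQ(a\ge x)=|x|^p$ for $x<0$. Let $\PP^x$ be the law of an SLE$(\kappa;\kappa-4)$ trace started from $(0;x)$.

\begin{Lemma} For $x<0$, the law of $\gamma$ under $\QQ(\,\cdot\,\cap\{a>x\})$ is $|x|^p\,\PP^x$.\label{mixture}
\end{Lemma}
{\bf Proof.} Put $X^y_t=U_t-g_t(y)$ for $y<0$. By (\ref{Girsanov}), for a stopping time $T$ and $\F_T$-measurable
$F\ge0$,
\begin{equation}\PP^x[F;\,T<\infty]=|x|^{-p}\,\EE[F\,(X^x_T)^p;\,T<T_x].\label{h}\end{equation}
Under $\PP^x$, the process $X^x/\sqrt\kappa$ is a Bessel process of dimension $2+p$, so it tends to $\infty$. Let
$x\le y<0$. On $\F_t$, the density of $\PP^y$ with respect to $\PP^x$ is
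$(|x|/|y|)^p(X^y_t/X^x_t)^p\one\{t<T_y\}$. Since $0\le X^x_t-X^y_t\le y-x$, this density is bounded and tends to
$(|x|/|y|)^p\one\{T_y=\infty\}$. Hence
\begin{equation}\PP^x(\,\cdot\,\cap\{T_y=\infty\})=(|y|/|x|)^p\,\PP^y.\label{consistent}\end{equation}
Under $\PP^x$, let $a$ be the leftmost point of $\gamma\cap\R$, and let $\tau$ be the time of its first visit. By
(\ref{consistent}), $a$ has density $|x|^{-p}p|y|^{p-1}$ on $(x,0)$. By Corollary \ref{decomposition} with $s=0$, it
remains to identify the parts of $\gamma$ before and after $\tau$.

Given $\F_t$, the curve $\theta_t\gamma$ has law $\PP^{-X^x_t}$. On $\{t<\tau\}$ its leftmost point is $-X^a_t$. So for
$\F_t$-measurable $F\ge0$ and $y\in(x,0)$, (\ref{h}) gives
$$\PP^x[F;\,t<\tau,\ a\in dy]=|x|^{-p}\,\EE\big[F\,p\,(X^y_t)^{p-1}g_t'(y);\,t<T_y\big]\,dy .$$
The product $g_t'(y)(X^y_t)^{p-1}$ is (\ref{Girsanov}) for the force $-4$. Thus, given $a$, the curve $\gamma[0,\tau]$ is
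an SLE$(\kappa;-4)$ trace started from $(0;a)$.

Let $\eps=2^{-n}|x|$, and let $y_n$ be the least multiple of $\eps$ with $y_n\ge a$. Then
$\{y_n=y\}=\{T_y<\infty=T_{y-\eps}\}$. Use (\ref{consistent}) and the strong Markov property of $\PP^{y-\eps}$ at $T_y$.
Given $y_n$ and $\gamma[0,T_{y_n}]$, the curve $\theta_{T_{y_n}}\gamma$ has law $\PP^{x'}$ for some $x'\in[-\eps,0)$. The
bound on $x'$ holds because $g_t'\le1$ to the left of the hull.

As $n\to\infty$ we have $T_{y_n}\uparrow\tau$, since $\gamma(T_{y_n})\in[a,y_n]$. The driving function under $\PP^{x'}$
converges in law to that under $\PP^{0^-}$, by continuity of the Bessel process in its starting point. So
$\theta_\tau\gamma$ has law $\PP^{0^-}$ and is independent of $\gamma[0,\tau]$. $\Box$

\begin{Theorem} For every stopping time $T$, every $\F_T$-measurable $F\ge0$ and every measurable $G\ge0$,
$$\QQ[F\cdot G(\theta_T\gamma);\,T<\infty]=\EE[F;\,T<\infty]\;\QQ[G].$$\label{Markov}
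\end{Theorem}
{\bf Proof.} By Lemma \ref{mixture}, (\ref{h}) and the strong Markov property, the part of the left side that comes from
$\{a>x\}$ equals
$$\EE\big[F\,(X^x_T)^p\,\PP^{-X^x_T}[G];\,T<T_x\big]=\EE\big[F\;\QQ[G;\,a>-X^x_T];\,T<T_x\big].$$
Let $x\downarrow-\infty$. On $\{T<\infty\}$ we eventually have $T<T_x$, and $X^x_T\uparrow\infty$. Monotone convergence
finishes the proof. $\Box$

\vskip 3mm
Let $T$ be a stopping time with $0<T<\infty$ $\PP$-a.s. By the theorem, $\QQ$-a.e.\ on $\{T<\infty\}$ the curve
$\theta_T\gamma$ has a left boundary $\alpha'$ with a foot $a'<0$, and $a'\ne c_T-U_T$. Put $\psi(z)=g_T^{-1}(U_T+z)$.

\begin{Lemma} The following holds $\QQ$-a.e.\ on $\{T<\infty\}$. If $a'<c_T-U_T$, then $\alpha=\psi(\alpha')$, and
$\alpha$ does not meet $\lin{K_T}$. Otherwise $\alpha$ consists of the initial part $\psi([c_T-U_T,a'])$ of $\alpha_T$,
followed by $\psi(\alpha')$. In that case
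$$\alpha\cap\lin{K_T}=\alpha\cap\gamma[0,T]=\psi([c_T-U_T,a']).$$
In both cases $\theta_T\alpha=\alpha'$.\label{merge}
\end{Lemma}
{\bf Proof.} The domain to the left of $\alpha$ is a component of $(\HH\sem K_T)\sem\gamma[T,\infty)$. So it is the image
under $\psi$ of the domain to the left of $\alpha'$. As $\psi$ is continuous on $\lin\HH$, its boundary is
$\psi((-\infty,a'])$ followed by $\psi(\alpha')$. Now use Proposition \ref{simple}, together with
$\psi(\HH)=\HH\sem K_T$ and $\alpha_T\subset\gamma[0,T]$. $\Box$

\section{Boundary at a Stopping Time}\label{Stopping}
{\bf Proof of Theorem \ref{Thm-stop}.} On $\{\ell_T>s\}$, let $R>0$ be such that $U_T-R$ is the point of $[c_T,U_T)$ that
$g_T^{-1}$ sends to $\alpha_T(s)$. This variable is $\F_T$-measurable. By Lemma \ref{merge}, up to $\QQ$-null sets,
$$\{\tau_s\le T<\infty\}=\{T<\infty,\ \ell_T>s,\ a'\ge-R\}.$$
On this event $\alpha[0,s]=\alpha_T[0,s]$ and $R=R_T$. Since $\QQ(a\ge-R)=R^p$, Theorem \ref{Markov} gives
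$$\QQ\big[F(\alpha[0,s])R_T^{-p};\,\tau_s\le T<\infty\big]=\EE\big[F(\alpha_T[0,s])R^{-p}R^p;\,\ell_T>s\big].$$
Conditioning on $\alpha[0,s]$ on the left side gives (\ref{stop}). $\Box$

\vskip 3mm
We now apply the theorem in the setting of Proposition \ref{source}. The curve is traced from the opposite end. Let
$B(\cdot,\cdot)$ denote the Beta function.

\begin{Corollary} Let $\kappa>4$ and $x>0$. The point $a=a_{T_x}$ has density
$$B(p,p)^{-1}\,x^p\,|a|^{p-1}(x-a)^{-2p},\qquad a<0.$$
Given $a$, the set $\pa K_{T_x}\cap\HH$ is the image of an SLE$(k;k-2,-\frac k2,k-4)$ trace started from $(a;a^+,0,x)$ and
stopped when it hits $[x,\infty)$.\label{swallow}
\end{Corollary}
{\bf Proof.} At time $T_x$ the left boundary is the whole boundary in $\HH$, and $\ell_{T_x}>0$. Work under $\PP_a$, and
condition on $\alpha[0,s]$ and $\gamma[0,\tau_s]$ on the event $\{\tau_s<T_x\}$. By Corollary \ref{decomposition} and
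scaling, the conditional mean of $R_{T_x}^{-p}\one\{T_x<\infty\}$ is $c_0d^{-p}$. Here $d=g_{\tau_s}(x)-U_{\tau_s}$, and
$c_0\in[0,\infty]$ is a constant.

Let $u$ be the driving function of $\eta=\vphi_s(\gamma[0,\tau_s])$. Let $v,w,z$ be the images of $V_s,W_s,\vphi_s(x)$
under its Loewner flow. By (\ref{Girsanov}), adding the force $\kappa-4$ at $\vphi_s(x)$ is a tilt by
$$(z-u)^p\,(z-v)^{p(\kappa/4-2)}\,(z-w)^{-p\kappa/4}.$$
The terminal value of this local martingale is $d^{-p}\one\{\tau_s<T_x\}$. Take $W_s$ as the target of the tilted trace.
The total force on its right is then $\kappa-4$ beyond $\vphi_s(x)$, and $\kappa-2$ beyond $\infty$. By Proposition
\ref{IG}, it reaches $W_s$ and stays at a positive distance from $[\vphi_s(x),\infty)$. So the local martingale has a
finite limit under the tilted law, and is therefore uniformly integrable under the original one. Hence
$$H_s=c_0\,(\vphi_s(x)-O_s)^p\,(\vphi_s(x)-V_s)^{p(\kappa/4-2)}\,(\vphi_s(x)-W_s)^{-p\kappa/4}.$$
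By (\ref{Girsanov}) for the parameter $k$, this is the local martingale that adds to $\alpha$ the force $k-4$ at $x$. Its
initial value is $c_0x^p(x-a)^{-2p}$. Taking $s=0$ and $F=1$ in (\ref{stop}) gives $pc_0=1/B(p,p)$. $\Box$

\section{Boundary at a Fixed Time}\label{Fixed}
We build a measure from the right side of (\ref{main}), and show that it is the law of standard SLE$(\kappa)$ stopped at a
time chosen from Lebesgue measure.

Put $f(\alpha[0,s])=Z_s^{k/2-1}Y_s^{-k/4}$. For $s>0$, let $\Pi(\alpha[0,s],\cdot)$ be the law of
$\gamma=\vphi_s^{-1}(\eta)$, where $\eta$ is an SLE$(\kappa;\rho_0,-\frac\kappa2-4)$ trace started from $(O_s;V_s,W_s)$. By
Corollary \ref{eta}, $\gamma$ is a bounded curve that covers $\alpha[0,s]$ and ends at $\alpha(s)$. Let $L$ be the capacity
of its hull. On pairs $\omega=(\alpha[0,s],\gamma[0,L])$, define a measure $\MM$ by
$$\MM[G]=\int_{-\infty}^0|a|^{p-1}\,\EE_a\Big[\int_0^\infty (f\cdot\Pi G)(\alpha[0,s])\,ds\Big]da .$$
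For $t<L$, let $\theta_t\omega$ be the pair obtained by applying $\theta_t$ to both curves. Since $f$ is homogeneous of
degree $-p$, scaling gives
\begin{equation}
\MM[G]=\int_0^\infty\lambda\,\EE_{-1}\Big[\int_0^\infty \big(f\cdot\Pi[G(\lambda\,\cdot)]\big)(\alpha[0,s])\,ds\Big]d\lambda .
\label{scaling}
\end{equation}
In particular, $\MM[G(\omega)]=\eps^2\,\MM[G(\eps\omega)]$ for every $\eps>0$.

\begin{Lemma} For $t>0$ and measurable $F,G\ge0$,
$$\MM\big[F(\gamma[0,t])\,G(\theta_t\omega);\,L>t\big]=\EE[F(\gamma[0,t])]\;\MM[G].$$\label{M-Markov}
\end{Lemma}
{\bf Proof.} Fix $\alpha[0,s]$. Let $\til g$ and $u$ be the Loewner maps and the driving function of $\eta$. Let $v$ and
$w$ be its force points, started from $V_s$ and $W_s$. By (\ref{Girsanov}), changing the force at $W_s$ from
$-\frac\kappa2$ to $-\frac\kappa2-4$ is a tilt by
$$N=\til g'(W_s)^2\,(v-w)^{\frac k2-1}(u-w)^{-\frac k4}.$$
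The initial value of $N$ is $f(\alpha[0,s])$. Let $N_t(s)$ be its value when $\gamma$ has capacity $t$ in $\HH$.

By Corollary \ref{decomposition}, the untilted law is the conditional law of $\gamma[0,\tau_s]$ under $\QQ$ given
$\alpha[0,s]$. By the domain Markov property, the remainder of the tilted curve is sampled from $\Pi$ applied to the
shifted slit. So the left side of the lemma equals
$$p^{-1}\,\QQ\Big[F(\gamma[0,t])\int_0^\infty\one\{\tau_s>t\}\,N_t(s)\,\Pi G\big(\theta_t(\alpha[0,s])\big)\,ds\Big].$$

By Lemma \ref{merge}, for $\tau_s>t$ we have $\theta_t(\alpha[0,s])=\alpha'[0,s']$, where $\alpha'$ is the left boundary of
$\theta_t\gamma$. The map $s\mapsto s'$ sends $\{s:\tau_s>t\}$ onto $(0,\infty)$, apart from possibly one end point. The
points $W,V,O$ that belong to $\alpha'[0,s']$ are $w-U_t$, $v-U_t$ and $u-U_t$. Also $t+s'$ is the capacity of
$K_t\cup\alpha[0,s]$, so $ds'=\til g'(W_s)^2ds$. Therefore
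$$N_t(s)\,ds=f(\alpha'[0,s'])\,ds' .$$
The inner integral thus equals $\int_0^\infty(f\cdot\Pi G)(\alpha'[0,s'])\,ds'$, which is a function of $\theta_t\gamma$
alone. Theorem \ref{Markov} completes the proof. $\Box$

\vskip 3mm
It follows that the law of $L$ under $\MM$ is translation invariant. We still have to show that it is locally finite and
to compute its density. This requires the Green's function of a one-dimensional diffusion. Put $D_s=\vphi_s'(0)$ and
$\xi_s=Y_s/X_s\ge1$.

\begin{Lemma} For measurable $G\ge0$,
$$\EE_{-1}\Big[\int_0^\infty D_s^2\,X_s^{\frac k4-3}\,G(\xi_s)\,ds\Big]=\frac2k\int_1^\infty\frac{\xi-1}\xi\,G(\xi)\,d\xi .$$
\label{Green}
\end{Lemma}
{\bf Proof.} Use the time $u=\int_0^sX_r^{-2}dr$, which runs over $[0,\infty)$ because $0<X\le1$. By It\^o's formula, in
this time $\xi$ starts from $1$ and satisfies
$$d\xi=\sqrt k\,dB_u+\Big(\frac k{\xi-1}+\frac{2-k/2}\xi\Big)du .$$
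Let $q=2+4/k$. In (\ref{Girsanov}) for the parameter $k$, replace the forces $(k-2,-\frac k2)$ by $(-2,\frac{3k}2)$, and
then by $(-2,-\frac k2-4)$. The two quotients are
$$M^1=D^2X^{\frac k4-1}\frac{\xi^2}{\xi-1},\qquad M^2=M^1\xi^{-q}.$$
They are local martingales on $u>0$. Their difference is
$$M=D^2X^{\frac k4-1}\chi(\xi),\qquad \chi(\xi)=\frac{\xi^2(1-\xi^{-q})}{\xi-1}.$$
The function $\chi$ is smooth and positive on $[1,\infty)$, with $\chi(1)=q$, and $\chi'/\chi$ is bounded. So $M$ is a
martingale in the time $u$, with $M_0=q$.

Tilt by $M$. Then $\xi$ is a diffusion on $(1,\infty)$ that enters from $1$ and has $d\langle\xi\rangle=k\,du$. Moreover
$S(\xi)=M^2/M=1/(\xi^q-1)$ is a local martingale. Since $S(1^+)=\infty$ and $S(\infty)=0$, the expected occupation density
of $\xi$ is
$$\frac{2S(\xi)}{k|S'(\xi)|}=\frac2{kq}\,\xi(1-\xi^{-q}).$$
The left side of the lemma is $\EE_{-1}\int M\,(G/\chi)(\xi)\,du$. This is $q$ times the integral of $G/\chi$ against the
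density above, as claimed. $\Box$

\begin{Lemma} For every $m>0$, $\MM(L\le m)=m/C$.\label{flux}
\end{Lemma}
{\bf Proof.} We regard $X,Y,Z,D$ as functions of $\omega$, by taking their values at the terminal time $s$. Put
$\Lambda=2D^2Z/(XY)$.

In the notation of Lemma \ref{M-Markov}, $Z(\theta_t\omega)=v-w$. In the capacity time $r$ of $\eta$, this difference is
absolutely continuous with derivative $-2Z/(XY)$, and it tends to $0$ at the lifetime. By subadditivity of capacity, $r$ is
a $1$-Lipschitz function of $t$. Its right derivative is $D(\theta_t\omega)^2$ whenever the foot of the shifted slit is not
$0$. By Lemma \ref{M-Markov}, this is the case for almost every $t$, $\MM$-a.e. Hence $t\mapsto Z(\theta_t\omega)$ is
absolutely continuous and decreases from $Z$ to $0$ on $[0,L)$, with derivative $-\Lambda(\theta_t\omega)$.

Using this, then Lemma \ref{M-Markov}, and then scaling, we get for $\eps>0$
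\begin{align*}
\MM\big[\min(Z/\eps,1);\,L\le m\big]
&=\frac1\eps\int_0^m\MM\big[(\Lambda\one\{Z\le\eps\})(\theta_t\omega);\,t<L\le m\big]\,dt\\
&=\frac1\eps\,\MM\big[\Lambda\,(m-L)_+;\,Z\le\eps\big]\\
&=\MM\big[\Lambda\,(m-\eps^2L)_+;\,Z\le1\big].
\end{align*}
As $\eps\downarrow0$, monotone convergence gives $\MM(L\le m)=m\,\MM[\Lambda;\,Z\le1]$.

The function $\Lambda$ is homogeneous of degree $-1$. So (\ref{scaling}) and Lemma \ref{Green} give
\begin{align*}
\MM[\Lambda;\,Z\le1]&=\EE_{-1}\Big[\int_0^\infty\frac{f\Lambda}Z\,ds\Big]
=2\,\EE_{-1}\Big[\int_0^\infty D^2X^{\frac k4-3}(\xi-1)^{\frac k2-1}\xi^{-\frac k4-1}ds\Big]\\
&=\frac4k\int_1^\infty(\xi-1)^{\frac k2}\,\xi^{-\frac k4-2}\,d\xi
=\frac4k\,B\Big(1+\frac k2,1-\frac k4\Big)=\frac1C.\quad\Box
\end{align*}

\no{\bf Proof of Theorem \ref{Thm-fixed}.} By Lemmas \ref{M-Markov} and \ref{flux}, for $t>0$ and measurable $F,h\ge0$,
$$C\,\MM\big[F(\gamma[0,t])\,h(L);\,L>t\big]=\EE[F(\gamma[0,t])]\int_t^\infty h(l)\,dl .$$
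These quantities determine the law of $(L,\gamma[0,L))$, and $\gamma$ is continuous at $L$. So under $C\MM$ the curve
$\gamma[0,L]$ has law $\int_0^\infty\PP(\gamma[0,t]\in\cdot)\,dt$.

Next we identify the boundary of its hull. Since $\gamma$ covers $\alpha[0,s]$, we have $g_L=\til g\circ\vphi_s$, where
$\til g$ removes the final hull of $\eta$. By Corollary \ref{eta}(i), $\til g$ maps $(-\infty,W_s)$ onto a half-line
$(-\infty,x^*)$. Thus $g_L^{-1}$ maps $(-\infty,x^*]$ injectively onto $(-\infty,a]\cup\alpha[0,s]$, and sends $x^*$ to
$\gamma(L)$. By Proposition \ref{simple}, $g_L^{-1}$ is also injective on $(-\infty,U_L]$, and it sends $U_L$ to
$\gamma(L)$. Hence $x^*=U_L$.

So $\alpha_L=\alpha[0,s]$, and $\beta_L$ is the image under $\vphi_s^{-1}$ of the right boundary of the final hull of
$\eta$. By Corollary \ref{eta}(ii), $\beta_L$ has the conditional law of $\beta^s$. This proves (\ref{main}).

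Finally, apply (\ref{main}) to the function $F(\sqrt{t/L}\,\alpha_L,\sqrt{t/L}\,\beta_L)\one\{L\le1\}$. By scale
invariance, the left side is $\EE[F(\alpha_t,\beta_t)]$. On the right side use (\ref{scaling}) and
$\int_0^\infty\lambda\one\{\lambda^2L\le1\}d\lambda=1/(2L)$. This gives (\ref{fixed}). $\Box$

\vskip 3mm
\no{\bf Remark.} The proof describes the whole trace, not only its boundary. When $t$ is chosen from Lebesgue measure, the
conditional law of $\gamma[0,t]$ given $\alpha_t$ is that of SLE$(\kappa;\frac\kappa2-4,-\frac\kappa2-4)$ in
$\HH\sem\alpha_t$, started from $(0;a_t^+,\gamma(t))$.

\section{More Results}\label{More}
Theorem \ref{Thm-stop} and its mirror image describe the two sides separately. We now express their joint law at any
stopping time through the measure $\MM$.

Fix $s_1,s_2\ge0$. Let $A_t$ be the event that $\alpha_t$ and the reversal of $\beta_t$ have capacities greater than $s_1$
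and $s_2$, respectively. On $A_t$, let $\pa_t$ be the pair of their initial segments with these capacities. Let
$x_t<0<y_t$ be such that $g_t^{-1}$ sends $U_t+x_t$ and $U_t+y_t$ to the free ends of the two segments. Put
$$\Psi_t=(|x_t|\,y_t)^p\,(y_t-x_t)^{p(\kappa-4)/2-1}.$$
For a stopping time $T$, on $A_T$, let $\sigma$ be the first time after $T$ at which the shifted trace $\theta_T\gamma$
swallows $x_T$ or $y_T$.

\begin{Theorem} Let $T$ be a stopping time with $0<T<\infty$ $\PP$-a.s. For measurable $F\ge0$,
$$\EE[F(\pa_T);\,A_T]=C\,\MM\Big[F(\pa_L)\,\frac{2\Psi_L}{|x_L|\,y_L\,\Psi_T};\ A_T\cap\{T<L<\sigma\}\Big].$$
In particular, the law of $\pa_T$ is absolutely continuous with respect to that of the corresponding segments of the two
SLE$(k;\vec\rho)$ traces in Theorem \ref{Thm-fixed}.
\end{Theorem}
{\bf Proof.} On $A_T$, for $T\le t<\sigma$, we have $\pa_t=\pa_T$, and $U_t+x_t$ and $U_t+y_t$ follow the Loewner flow.
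By (\ref{Girsanov}), tilting by $(y_t-x_t)\Psi_t$ puts the force $\kappa-4$ at both points. Under the tilted law
$\sigma=\infty$, by Proposition \ref{IG}. Moreover
$$\frac d{dt}\,\frac1{y_t-x_t}=-\frac2{|x_t|\,y_t\,(y_t-x_t)},\qquad \frac d{dt}(y_t-x_t)^2\ge16,$$
so $y_t-x_t\to\infty$. Integrating the first identity under the tilted law gives
$$\EE\Big[\int_T^\sigma\frac{2\Psi_t}{|x_t|\,y_t}\,dt\ \Big|\ \F_T\Big]=\Psi_T\qquad\mbox{on }A_T .$$
Multiply by $F(\pa_T)/\Psi_T$ and take expectations. For each $t$ the resulting integrand is a function of $\gamma[0,t]$.
So the result follows from the law of $\gamma[0,L]$ under $C\MM$. $\Box$

\vskip 3mm
\no{\bf Remark.} The product (\ref{Girsanov}) depends only on $g_t$ and $U_t$, and hence only on $(\alpha_t,\beta_t)$.
Including it in $F$ extends Theorem \ref{Thm-fixed} to every chordal SLE$(\kappa;\vec\rho)$ with force points away from
$0$, on the event that no force point has been swallowed by time $t$.

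\vskip 3mm
Our formulas are in closed form at deterministic times and at the times $T_x$. At a general stopping time they are exact,
but the weight is a conditional expectation over the trace $\gamma$. We have not evaluated it for exit times of domains, and
we do not know whether it has a closed form there.

\end{document}
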